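\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Fd}{F_{d}^{2}}
\newcommand{\Ld}{F_{d}^{\infty}}
\newcommand{\Lp}{(F_{d}^{\infty})_{*}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\AI}{\mathcal{A}_{\mathcal{I}}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A Lebesgue decomposition by best approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lebesgue decomposition theorem of Kennedy and Yang for linear functionals on quotients of the noncommutative analytic Toeplitz algebra, including the optimal constants. The absolutely continuous part of a functional is obtained as the weak-$*$ continuous functional nearest to it. Existence, uniqueness and the bound $\sqrt2$ all follow from one inequality, which rests on Bessel's inequality and basic functional analysis. We also show that the uniqueness assertion for quotients requires, in general, a correction to the original definition of singularity, and we determine exactly when it does.
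\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the decomposition theorem of Kennedy and Yang \cite{KY14}, which splits a bounded linear functional on a quotient of the noncommutative analytic Toeplitz algebra $\Ld$ into an absolutely continuous part and a singular part. We give an elementary and self-contained proof.

The model for such theorems is Takesaki's decomposition \cite{Tak58} of the dual of a von Neumann algebra. Ando \cite{And78} obtained the corresponding result for $H^{\infty}$, and Ueda \cite{Ued09} extended it to finite maximal subdiagonal algebras. In \cite{DLP05}, Davidson, Li and Pitts decomposed the functionals on the noncommutative disk algebra. Kennedy and Yang treated the algebras $\AI=\Ld/\I$, where $\I$ is a weak-$*$ closed two-sided ideal. Their argument takes place in the second dual of $\Ld$. It relies on the structure theorem for free semigroup algebras \cite{DKP01}, on Kennedy's structure theory for isometric tuples \cite{Ken13} and, for the optimality of the constant, on a Kaplansky-type density theorem. None of these is used here.

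We call a functional on $\AI$ absolutely continuous if it is weak-$*$ continuous, and singular if its distance from the absolutely continuous functionals equals its norm.

\begin{thm}[Lebesgue decomposition for quotients of $\Ld$]\label{thm:main}
Let $1\le d\le\infty$, and let $\I\subseteq\Ld$ be a weak-$*$ closed two-sided ideal. Every $\phi\in\AI^{*}$ can be written in exactly one way as $\phi=\phi_{a}+\phi_{s}$ with $\phi_{a}$ absolutely continuous and $\phi_{s}$ singular. We have $\|\phi_{a}\|^{2}+\|\phi_{s}\|^{2}\le\|\phi\|^{2}$, and consequently
\[
\|\phi\|\le\|\phi_{a}\|+\|\phi_{s}\|\le\sqrt{2}\,\|\phi\|.
\]
For $d=1$ we have $\|\phi_{a}\|+\|\phi_{s}\|=\|\phi\|$. For each $d\ge2$, the constant $\sqrt2$ is attained when $\I=0$.
\end{thm}

The word ``singular'' needs a comment. On $\Ld$, our notion is equivalent to that of \cite[Definition 3.1]{KY14}. On a quotient, it is equivalent to singularity of the lift to $\Ld$, which is also how the singular part is constructed in \cite{KY14}. However, \cite[Definition 5.1]{KY14} asks for a weaker property, and with that definition the uniqueness assertion is false for some ideals. Proposition \ref{prop:weak} proves all of the statement that is true under the weaker definition: existence and the estimates hold for every $\I$, and uniqueness holds precisely when the two definitions agree.

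Theorem \ref{thm:main} applies in particular to multiplier algebras.

\begin{cor}[Lebesgue decomposition for multiplier algebras]\label{cor:mult}
Every bounded functional $\phi$ on the multiplier algebra of an irreducible complete Nevanlinna-Pick space is uniquely the sum of an absolutely continuous functional $\phi_a$ and a singular functional $\phi_s$, and $\|\phi\|\le\|\phi_{a}\|+\|\phi_{s}\|\le\sqrt{2}\,\|\phi\|$.
\end{cor}

As in \cite{KY14}, we pass from $\Ld$ to its quotients by means of an F.~\& M.~Riesz theorem. It can be read off from our formula for $\phi_a$, and it holds for right ideals.

\begin{thm}[Extended F.~\& M.~Riesz theorem]\label{thm:riesz}
If a bounded functional on $\Ld$ annihilates a right ideal, then so do its absolutely continuous and singular parts.
\end{thm}

The idea of the proof is as follows. The distance $s$ from $\phi$ to the predual is the limit of $\phi(A_k)$ for a sequence of contractions $A_k\to0$. We complete each $A_k$ to a contractive column $(A_k,G_k)^{t}$ with $G_k\to I$, and let $\phi_a$ be a limit of the functionals $B\mapsto\phi(BG_k)$. Then
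\[
s^{2}+\|\phi_{a}-\omega\|^{2}\le\|\phi-\omega\|^{2}
\]
for every weak-$*$ continuous $\omega$, and this forces $\phi_a$ to be the unique point of the predual nearest to $\phi$.

Several of the ingredients are known. The operators $G_k$ come from Popescu's factorization of multi-Toeplitz operators \cite{Pop95,Pop06}; we prove the special case that we need. Cutting off a singular part with analytic functions close to $1$ is a classical device, found in the work of Amar and Lederer \cite{AL71} and Havin \cite{Hav74}, and in \cite{And78,Ued09}. For $L$-summands, the description of singular functionals by weak-$*$ null nets appears in work of Clou\^atre and Hartz \cite[Section 2]{CH22}. What we add is the inequality above, together with the observation that it yields the decomposition.

There are four further sections. Section 2 fixes notation and proves the factorization lemma. Section 3 contains the decomposition for $\Ld$ and the example attaining $\sqrt2$. Theorem \ref{thm:riesz} is proved in Section 4, and quotients are treated in Section 5. We do not revisit the application to preduals given in \cite{KY14}.

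\section{Preliminaries}

\subsection{The noncommutative analytic Toeplitz algebra}

Fix $1\le d\le\infty$. Let $\Fd$ be the Hilbert space with orthonormal basis the monomials $Z_{w}$ in $d$ noncommuting variables, indexed by words $w$, with $Z_{\varnothing}=1$. Write $L_{w}x=Z_{w}x$ and $R_{i}x=xZ_{i}$. The $R_i$ are isometries with orthogonal ranges, and so are the $L_w$ with $w$ of a fixed length.

The algebra $\Ld$ consists of the bounded left multiplication operators on $\Fd$. Equivalently, it is the commutant of the $R_{i}$, since an operator $A$ commuting with them is left multiplication by the series $A1=\sum_w a_{w}Z_{w}$. We put
\[
A(0)=a_{\varnothing},\qquad\|A\|_{2}=\|A1\|\le\|A\|.
\]
The algebra is weak-$*$ closed in $\mathcal{B}(\Fd)$, and its weak-$*$ continuous functionals form a norm closed subspace $\Lp$ of $(\Ld)^{*}$. For $d=1$ it is $H^{\infty}$ acting on $H^{2}$. Since $\|AZ_{w}\|=\|A\|_{2}$ for every $w$, a bounded sequence in $\Ld$ that converges in $\|\cdot\|_{2}$ to an element of $\Ld$ converges to it strongly, and hence weak-$*$.

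For $k\ge1$, let $\J_{k}$ be the weak-$*$ closed ideal of those $A$ with $a_{w}=0$ whenever $|w|<k$. If $A\in\J_k$, then $A=\sum_{|w|=k}L_{w}(L_{w}^{*}A)$, and each $L_{w}^{*}A$ in this sum commutes with the $R_{i}$. Thus $\J_{k}$ is the ideal generated by the $L_{w}$ with $|w|=k$. When $d=\infty$ the sum converges strongly, and we always understand ``generated'' in the weak-$*$ closed sense.

\subsection{Completing a contraction to a column}

The next lemma is a special case of Popescu's factorization and Szeg\H{o} theorems \cite[Theorems 1.3 and 1.5]{Pop06}.

\begin{lem}\label{lem:column}
Let $A\in\Ld$ with $\|A\|<1$. There is $G\in\Ld$ with $G(0)>0$ such that
\[
A^{*}A+G^{*}G\le I\qquad\text{and}\qquad G(0)^{-2}\le1+\frac{\|A\|_{2}^{2}}{1-\|A\|^{2}}.
\]
\end{lem}

\begin{proof}
The operator $T=I-A^{*}A$ is positive and invertible. Define an inner product on $\Fd$ by $[x,y]=\langle Tx,y\rangle$, and set $u=T^{-1}1$, so that $[x,u]=\langle x,1\rangle$. Since $A$ commutes with the $R_{i}$,
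\begin{equation}\label{eq:toeplitz}
[xZ_{i},yZ_{j}]=\delta_{ij}[x,y]\qquad\text{and}\qquad[xZ_{i},u]=0.
\end{equation}
Put $c=[u,u]^{-1/2}$. Cancelling letters from the right by \eqref{eq:toeplitz}, we see that the vectors $c\,uZ_{w}$ are orthonormal for $[\cdot,\cdot]$. Define
\[
Gx=c\sum_{w}[x,uZ_{w}]\,Z_{w}.
\]
Bessel's inequality gives $\|Gx\|^{2}\le[x,x]$, that is, $G^{*}G\le I-A^{*}A$. By \eqref{eq:toeplitz}, $G(xZ_{i})=(Gx)Z_{i}$, so $G\in\Ld$. Finally, $G(0)=c\,[1,u]=c$, and
\[
c^{-2}=\langle T^{-1}1,1\rangle=1+\sum_{n\ge0}\langle(AA^{*})^{n}A1,A1\rangle\le1+\frac{\|A\|_{2}^{2}}{1-\|A\|^{2}}.\qedhere
\]
\end{proof}

\section{The Lebesgue decomposition}

We begin with the definitions used by Kennedy and Yang, who adapted them from \cite{DLP05}.

\begin{defn}\label{def:sing}
A functional $\phi\in(\Ld)^{*}$ is
\begin{enumerate}
\item \emph{absolutely continuous} if $\phi\in\Lp$, and
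\item \emph{singular} if $\|\phi|_{\J_{k}}\|=\|\phi\|$ for all $k\ge1$.
\end{enumerate}
\end{defn}

The norms $\|\phi|_{\J_{k}}\|$ decrease with $k$. The next lemma identifies their limit.

\begin{lem}\label{lem:dist}
Let $\phi\in(\Ld)^{*}$ and $s=\lim_{k}\|\phi|_{\J_{k}}\|$. There are $A_{k}\in\Ld$ with
\begin{equation}\label{eq:Ak}
\|A_{k}\|\le1-1/k,\qquad\|A_{k}\|_{2}\le1/k^{2},\qquad\phi(A_{k})\to s.
\end{equation}
Moreover, $s=\dist(\phi,\Lp)$. In particular, $\phi$ is singular if and only if $\|\phi\|=\dist(\phi,\Lp)$.
\end{lem}

\begin{proof}
Choose contractions $B_{j}\in\J_{j}$ with $\phi(B_{j})\to s$. Then $B_{j}1\to0$ weakly in $\Fd$, so by Mazur's theorem some convex combination $C_{k}$ of $B_{k},B_{k+1},\ldots$ has $\|C_{k}\|_{2}\le1/k^{2}$. The operators $A_{k}=(1-1/k)C_{k}$ satisfy \eqref{eq:Ak}. They tend to zero weak-$*$, so $\|\phi-\omega\|\ge\lim_k|(\phi-\omega)(A_{k})|=s$ for every $\omega\in\Lp$.

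For the reverse inequality, fix $k$. By the Hahn-Banach theorem, there is a functional $\omega$ vanishing on $\J_{k}$ with $\|\phi-\omega\|=\|\phi|_{\J_{k}}\|$. It suffices to show that $\omega\in\Lp$. For $A\in\Ld$, each homogeneous part $\sum_{|w|=j}a_{w}L_{w}$ has operator norm $(\sum_{|w|=j}|a_{w}|^{2})^{1/2}\le\|A\|_{2}$. Subtracting from $A$ the parts with $j<k$ leaves an element of $\J_{k}$, so $|\omega(A)|\le k\|\omega\|\|A\|_{2}$. Hence there is $y\in\Fd$ with $\omega(A)=\langle A1,y\rangle$ for all $A$.
\end{proof}

\begin{thm}[Lebesgue decomposition for $\Ld$]\label{thm:free}
Every $\phi\in(\Ld)^{*}$ has exactly one decomposition $\phi=\phi_{a}+\phi_{s}$ with $\phi_{a}$ absolutely continuous and $\phi_{s}$ singular. The functional $\phi_{a}$ is the point of $\Lp$ nearest to $\phi$, and $\|\phi_{a}\|^{2}+\|\phi_{s}\|^{2}\le\|\phi\|^{2}$. If $d=1$, then $\|\phi_{a}\|+\|\phi_{s}\|=\|\phi\|$.
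\end{thm}

\begin{proof}
Take $s$ and $A_{k}$ from Lemma \ref{lem:dist}. Lemma \ref{lem:column} provides $G_{k}\in\Ld$ with
\begin{equation}\label{eq:Gk}
A_{k}^{*}A_{k}+G_{k}^{*}G_{k}\le I\qquad\text{and}\qquad0<G_{k}(0)\to1.
\end{equation}
Since $\|I-G_{k}\|_{2}^{2}\le2-2G_{k}(0)$, we have $G_{k}\to I$ strongly. Fix a free ultrafilter $\mathcal{U}$ on $\mathbb{N}$, and define a bounded functional by
\begin{equation}\label{eq:formula}
\phi_{a}(B)=\lim_{k\to\mathcal{U}}\phi(BG_{k}),\qquad B\in\Ld.
\end{equation}

Let $\omega\in\Lp$, and let $B\in\Ld$ be a contraction. If $|\alpha|^{2}+|\beta|^{2}=1$, then $\alpha A_{k}+\beta BG_{k}$ is a contraction, by \eqref{eq:Gk} and the Cauchy-Schwarz inequality. Applying $\phi-\omega$ and maximizing over $\alpha$ and $\beta$ gives
\[
|(\phi-\omega)(A_{k})|^{2}+|(\phi-\omega)(BG_{k})|^{2}\le\|\phi-\omega\|^{2}.
\]
Now $\omega(A_{k})\to0$ and $\omega(BG_{k})\to\omega(B)$. Taking the limit along $\mathcal{U}$, and then the supremum over $B$, we obtain
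\begin{equation}\label{eq:key}
s^{2}+\|\phi_{a}-\omega\|^{2}\le\|\phi-\omega\|^{2},\qquad\forall\omega\in\Lp.
\end{equation}

Choose $\omega_{n}\in\Lp$ with $\|\phi-\omega_{n}\|\to s$. By \eqref{eq:key}, $\omega_{n}\to\phi_{a}$ in norm. Therefore $\phi_{a}\in\Lp$ and $\|\phi-\phi_{a}\|=s$. For any $\omega\in\Lp$, the distance from $\phi-\omega$ to $\Lp$ is $s$, so Lemma \ref{lem:dist} shows that $\phi-\omega$ is singular exactly when $\|\phi-\omega\|=s$. This holds for $\omega=\phi_{a}$, and by \eqref{eq:key} for no other $\omega$. This proves existence and uniqueness, with $\phi_s=\phi-\phi_a$. Taking $\omega=0$ in \eqref{eq:key} gives the norm estimate.

If $d=1$, take $G_{k}$ instead to be the outer function with modulus $1-|A_{k}|$ on the circle and $G_k(0)>0$. Writing $m$ for normalized Lebesgue measure, we have by \eqref{eq:Ak}
\[
0\le-\log G_{k}(0)=-\int\log(1-|A_{k}|)\,dm\le\int\frac{|A_{k}|}{1-|A_{k}|}\,dm\le\frac{1}{k}.
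\]
So \eqref{eq:Gk} holds, and the argument above applies. Now $\alpha A_{k}+\beta BG_{k}$ is a contraction whenever $|\alpha|=|\beta|=1$ and $\|B\|\le1$, so that $|\phi(A_{k})|+|\phi(BG_{k})|\le\|\phi\|$. In the limit, $\|\phi_{s}\|+\|\phi_{a}\|\le\|\phi\|$. The opposite inequality is the triangle inequality.
\end{proof}

The following example is a version of \cite[Example 5.10]{DLP05} and \cite[Example 3.7]{KY14}. Realizing it on $\Fd$ removes the need for a density theorem.

\begin{example}\label{ex:sharp}
Let $d\ge2$, and consider the orthogonal unit vectors
\[
x_{n}=n^{-1/2}(1+Z_{1}+\cdots+Z_{1}^{n-1})\qquad\text{and}\qquad y_{n}=Z_{2}x_{n}.
\]
Define functionals of norm at most one by $\delta(A)=A(0)$ and $\sigma(A)=\lim_{n\to\mathcal{U}}\langle Ax_{n},y_{n}\rangle$. Then $\delta$ is absolutely continuous and $\|\delta\|=1$. Since
\[
\sigma(L_{2}L_{1}^{k})=\lim_{n}\langle Z_{1}^{k}x_{n},x_{n}\rangle=\lim_{n}(1-k/n)=1
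\]
for every $k$, the functional $\sigma$ is singular and $\|\sigma\|=1$.

If $w\ne\varnothing$, then every monomial in $Z_{w}y_{n}$ has a $Z_{2}$ after its first letter, and no monomial in $y_{n}$ does. Hence $\langle Ay_{n},y_{n}\rangle=\delta(A)$, and $\phi=\delta+\sigma$ is given by
\[
\phi(A)=\lim_{n\to\mathcal{U}}\langle A(x_{n}+y_{n}),y_{n}\rangle.
\]
Thus $\|\phi\|\le\sqrt2$, while $\|\phi_{a}\|=\|\phi_{s}\|=1$. Theorem \ref{thm:free} now gives $\|\phi\|=\sqrt2$, so $\|\phi_{a}\|+\|\phi_{s}\|=\sqrt2\,\|\phi\|$.
\end{example}

\section{The extended F. \& M. Riesz theorem}

For two-sided ideals, Theorem \ref{thm:riesz} is \cite[Theorem 4.1]{KY14}.

\begin{proof}[Proof of Theorem \ref{thm:riesz}]
Suppose that $\phi$ annihilates the right ideal $\I$, and let $B\in\I$. Each $BG_{k}$ lies in $\I$, so $\phi_{a}(B)=0$ by \eqref{eq:formula}. Then $\phi_{s}(B)=\phi(B)-\phi_a(B)=0$ as well.
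\end{proof}

\section{Quotient algebras}

Let $\I$ be a weak-$*$ closed two-sided ideal of $\Ld$, and let $q:\Ld\to\AI$ be the quotient map. The map $\phi\mapsto\phi\circ q$ is an isometry of $\AI^{*}$ onto the annihilator of $\I$, and $\phi$ is weak-$*$ continuous if and only if $\phi\circ q$ is.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi\in\AI^{*}$. By Theorem \ref{thm:riesz}, the two parts of $\phi\circ q$ annihilate $\I$, so they have the form $\phi_{a}\circ q$ and $\phi_{s}\circ q$. In particular, the point of $\Lp$ nearest to $\phi\circ q$ comes from $\AI$, and so
\[
\dist(\phi,(\AI)_{*})=\dist(\phi\circ q,\Lp).
\]
This holds for every $\phi$. By Lemma \ref{lem:dist}, a functional on $\AI$ is therefore singular, in the sense of the introduction, if and only if its lift is singular in the sense of Definition \ref{def:sing}. Existence, uniqueness and the estimates now follow from Theorem \ref{thm:free} applied to $\phi\circ q$. Example \ref{ex:sharp} shows that $\sqrt2$ is attained.
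\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mult}]
By \cite{AM00,AP00,DP98}, the multiplier algebra of an irreducible complete Nevanlinna-Pick space is isometrically isomorphic and weak-$*$ homeomorphic to some $\AI$. (Here $d$ may be any cardinal, which changes nothing above.) Absolute continuity and singularity depend only on the norm and the weak-$*$ topology, so Theorem \ref{thm:main} applies.
\end{proof}

It remains to compare our notion of singularity with \cite[Definition 5.1]{KY14}, to which we give a separate name. Let $\K_{k}$ be the weak-$*$ closure of $q(\J_{k})$, and let $\K=\bigcap_{k}\K_{k}$. For $d<\infty$ the closure is superfluous, since $\J_k$ is weak-$*$ closed and has finite codimension. Thus $\K_k$ is the ideal of $\AI$ generated by the $q(L_{w})$ with $|w|=k$.

\begin{defn}
A functional $\phi\in\AI^{*}$ is \emph{weakly singular} if $\|\phi|_{\K_{k}}\|=\|\phi\|$ for all $k\ge1$.
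\end{defn}

\begin{prop}\label{prop:weak}
\leavevmode
\begin{enumerate}
\item Every singular functional on $\AI$ is weakly singular.
\item If $\K=0$, then every weakly singular functional is singular.
\item If $\K\ne0$, then some nonzero functional is both absolutely continuous and weakly singular.
\end{enumerate}
Consequently, if ``singular'' is replaced by ``weakly singular'' in Theorem \ref{thm:main}, then a decomposition satisfying the stated estimates always exists, and uniqueness holds if and only if $\K=0$.
\end{prop}

\begin{proof}
(1) If $\phi$ is singular, then $\|\phi\|=\|(\phi\circ q)|_{\J_{k}}\|\le\|\phi|_{\K_{k}}\|\le\|\phi\|$.

(2) Let $\phi$ be weakly singular, and choose contractions $B_{k}\in\K_{k}$ with $\phi(B_{k})\to\|\phi\|$. Every weak-$*$ cluster point of $(B_{k})$ lies in $\K$, so $B_{k}\to0$ weak-$*$ by compactness. Hence $\|\phi-\omega\|\ge\|\phi\|$ for every $\omega\in(\AI)_{*}$.

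(3) Choose $\omega\in(\AI)_{*}$ with $\omega|_{\K}\ne0$, and let $\phi$ be a norm-preserving extension of $\omega|_{\K}$ to $\AI$. The functional $\phi-\omega$ annihilates $\K$, and its absolutely continuous part is $\phi_{a}-\omega$. Theorem \ref{thm:riesz}, applied to the ideal $q^{-1}(\K)$, shows that $\phi_{a}=\omega$ on $\K$. Therefore
\[
\|\phi_{a}\|\le\|\phi\|=\|\omega|_{\K}\|=\|\phi_{a}|_{\K}\|,
\]
so $\phi_{a}$ is nonzero and weakly singular. It has the two decompositions $\phi_{a}+0$ and $0+\phi_{a}$, both of which satisfy the estimates.
\end{proof}

\begin{example}
We have $\K=0$ for $\Ld$ itself. The same is true for the multiplier algebra of the Drury-Arveson space, where the elements of $\K_{k}$ vanish to order $k$ at the origin. On the other hand, let $d=1$ and $\I=\{f\in H^{\infty}\mid f(1/2)=0\}$. Then $\K=\AI=\mathbb{C}$, and every functional is both absolutely continuous and weakly singular.
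\end{example}

\end{document}
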